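\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}{Question}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\acts}{\curvearrowright}
\newcommand{\cu}{\subseteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fix}{Fix}
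\DeclareMathOperator{\hull}{Hull}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{st}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}

\begin{document}

\title{Short proofs for coarse-median preserving automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Fioravanti's three main theorems on coarse-median preserving automorphisms.

The first two concern fixed subgroups. In a cocompactly cubulated group, these are finitely generated, undistorted and cocompactly cubulated. In right-angled Artin and Coxeter groups, they are quasi-convex after passing to a power. We need neither Roller boundaries nor staircases.

The third realises an infinite-order outer automorphism of a centreless special group as a homothety of a finite-rank median space. We deduce it from one lemma on convex hulls of finite pieces of orbits. An explicit average of metrics replaces the Lefschetz fixed point theorem.
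\end{abstract}

\maketitle

\section{Introduction.}

Let $\varphi$ be an automorphism of a finitely generated group $G$. Two problems have guided much of the study of such automorphisms.

\begin{quest}\label{Q1}
Is the fixed subgroup $\Fix\varphi$ finitely generated, and how does it sit inside $G$?
\end{quest}

\begin{quest}\label{Q2}
Does $G$ act on a tree-like space on which $\varphi$ simply rescales distances?
\end{quest}

For free groups, Gersten proved that $\Fix\varphi$ is finitely generated \cite{Ger}, and Cooper gave a second proof using the boundary \cite{Coo}. Paulin extended Cooper's argument to hyperbolic groups \cite{Pau89}. He also answered Question~\ref{Q2} for hyperbolic groups, by means of small actions on $\mathbb{R}$--trees \cite{Pau97}.

Without hyperbolicity, a hypothesis on $\varphi$ is needed: already in $F_2\times\Z$ there are infinitely generated fixed subgroups. Fioravanti \cite{Fio24} identified a suitable hypothesis in terms of Bowditch's coarse medians \cite{Bow13}. Let $G$ act properly and cocompactly on a CAT(0) cube complex $\ZZ$, with median $m$ and base vertex $o$. Choose $\mu\colon G^3\to G$ so that $\mu(a,b,c)o$ is uniformly close to $m(ao,bo,co)$.

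\begin{defn*}
An automorphism $\varphi$ is \emph{coarse-median preserving (CMP)} if the word distance between $\varphi(\mu(a,b,c))$ and $\mu(\varphi(a),\varphi(b),\varphi(c))$ is bounded independently of $a,b,c\in G$.
\end{defn*}

Such automorphisms form a group that contains the inner ones. Our purpose is to reprove the three main theorems of \cite{Fio24}, beginning with the two on Question~\ref{Q1}.

\begin{thmintro}[{\cite[Theorem~B]{Fio24}}]\label{A}
Let $\varphi$ be a CMP automorphism of a cocompactly cubulated group $G$. Then $\Fix\varphi$ is finitely generated, undistorted in $G$, and cocompactly cubulated.
\end{thmintro}

Theorem~\ref{A} applies to untwisted automorphisms of right-angled Artin groups and to all automorphisms of right-angled Coxeter groups (Proposition~\ref{cmp}). Let $U_0$ be the subgroup generated by inversions, folds and partial conjugations. It has finite index in the group of untwisted automorphisms in the Artin case, and in the full automorphism group in the Coxeter case.

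\begin{thmintro}[{\cite[Theorem~C]{Fio24}}]\label{B}
Let $\A$ be a right-angled Artin or Coxeter group and let $\varphi\in U_0$. Then $\Fix\varphi$ is quasi-convex in the standard Cayley graph of $\A$. Consequently, it is separable and special.
\end{thmintro}

In the Coxeter case there can be torsion, and ``special'' then refers to the cocompact action of $\Fix\varphi$ on a convex subcomplex of the Davis complex.

\medskip
The answer to Question~\ref{Q2} uses median spaces. A \emph{$k$--cube} in a median space is a median subalgebra isomorphic to $\{\pm\}^k$, and the \emph{rank} is the supremum of the $k$ for which there is one. An isometric $G$--action is \emph{minimal} if no proper nonempty convex subset is invariant. It is \emph{moderate} if, for all $k\geq1$, the pointwise stabiliser of each $k$--cube commutes with a copy of $\Z^k$ in $G$.

\begin{thmintro}[{\cite[Theorem~F]{Fio24}}]\label{C}
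Let $G$ be the fundamental group of a compact special cube complex, with trivial centre. Let $\phi\in\out G$ be CMP and of infinite order. Then:
\begin{enumerate}
\item $G\rtimes_\phi\Z$ acts by homotheties on a geodesic median space $X$ of finite rank;
\item the action $G\acts X$ is isometric, minimal and moderate, and its orbits are unbounded;
\item for each representative $\psi\in\aut G$ of $\phi$, the group $\Fix\psi$ has a fixed point in $X$;
\item if $\phi$ and $\phi^{-1}$ grow sub-exponentially, then $G\rtimes_\phi\Z$ acts by isometries.
\end{enumerate}
\end{thmintro}

Here $\phi$ \emph{grows sub-exponentially} if $\limsup_n\|\phi^n(g)\|^{1/n}\leq1$ for all $g\in G$, where $\|\cdot\|$ is conjugacy length. We do not treat the extension of Theorem~\ref{C} to abelian subgroups of $\out G$, which is also in \cite{Fio24}. No result of that paper is assumed below.

\subsection{On the proof of Theorems~\ref{A} and~\ref{B}.}

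Like \cite{Fio24}, we study the median subalgebra $M$ generated by an orbit of $\Fix\varphi$. It stays close to the orbit by a result of Bowditch \cite[Proposition~4.1]{Bow18}, found independently in \cite{Fio24} and sharpened in \cite[Proposition~8.2.4]{Bow}. We include a one-paragraph proof.

In \cite{Fio24}, finite generation comes from running the Cooper--Paulin argument in the Roller compactification, and later treatments \cite{FLS,GGT} refer to that proof. We observe instead that a point has no more neighbours in $M$ than it has in $\ZZ$. Thus $M$ is itself a locally finite cube complex, and all of Theorem~\ref{A} follows at once from the Milnor--Schwarz lemma.

For Theorem~\ref{B} we keep two ideas of \cite{Fio24}: if two opposite corners of a rectangle are almost fixed then so are the other two, and a set of labels can only increase boundedly many times. We apply them directly along one geodesic. This removes the theory of staircases and the reduction to dimension two.

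\subsection{On the proof of Theorem~\ref{C}.}

The outer scheme is that of \cite{Pau97,Fio24}: pass to a Bestvina--Paulin limit \cite{Bes,Pau88}, then change the metric. The difficulty is to prevent the new metric from degenerating and to keep the action moderate. In \cite{Fio24} this requires label-irreducible elements, convex cores, multi-bridges, measures on halfspaces, cubical configurations and absolute retracts. Related control on stabilisers in limit trees is obtained in \cite{Fio23}.

Our replacement is Lemma~\ref{key}, whose conclusion is about convex hulls rather than distances. It shows, for instance, that there are a finite set $B\cu G$ and a point $p$ with
\[p\in\hull(Bx)\quad\text{for every point }x.\]
A statement of this kind is an identity between iterated medians, so it survives limits and changes of metric. This one gives both non-degeneracy and minimality, and a second one gives moderation and finite rank. The new metric is then an average with weights in the style of Patterson \cite{Pat}.

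\smallskip
{\bf Outline of the paper.} Section~\ref{prelim} fixes notation. Theorems~\ref{A} and~\ref{B} are proved in Sections~\ref{fix} and~\ref{ra}. Section~\ref{hulls} contains the lemmas on special groups, and Section~\ref{hom} deduces Theorem~\ref{C}.

\section{Preliminaries.}\label{prelim}

\subsection{Median algebras.}

We use the following standard facts; see \cite{Rol,CDH,Bow}. In a median algebra, $I(x,y)=\{z\mid m(x,y,z)=z\}$ is the interval between $x$ and $y$. A halfspace contains $m(x,y,z)$ exactly when it contains at least two of $x,y,z$. A point lies in the convex hull $\hull E$ exactly when every halfspace containing it meets $E$. Finitely many pairwise intersecting convex sets have a common point (Helly's lemma). We write $\HH(E|E')$ for the set of halfspaces that contain $E'$ and miss $E$.

A pseudo-metric $\eta$ is \emph{compatible} if $\eta(x,y)=\eta(x,z)+\eta(z,y)$ whenever $z\in I(x,y)$. In this case $m$ is $1$--Lipschitz in each variable, and the metric quotient is a median space with the induced median. Sums and ultralimits of compatible pseudo-metrics are compatible.

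A CAT(0) cube complex is identified with its vertex set, with the compatible metric $d(x,y)=\#\HH(x|y)$. Conversely, a median algebra with finite intervals is the vertex set of a CAT(0) cube complex, whose edges are the pairs $x\neq y$ with $I(x,y)=\{x,y\}$ \cite{Che,Rol}.

\subsection{Iterated medians.}

Given a finite list $E=(e_0,\dots,e_k)$ and a point $x$, set
\begin{equation}\label{iter}
z_0=e_0,\qquad z_i=m(z_{i-1},e_i,x),\qquad \pi_E(x)=z_k.
\end{equation}
This is the iterated median of \cite{SW}. We recall its basic properties.

\begin{lem}\label{proj}
Let $E,E'$ be finite and nonempty.
\begin{enumerate}
\item We have $\pi_E(x)\in\hull E$, and $\pi_E(x)\in I(x,y)$ for all $y\in\hull E$. In particular, $x\in\hull E$ if and only if $\pi_E(x)=x$.
\item If $y\in\hull E$ and $\eta$ is compatible, then $\eta(x,y)\leq\sum_{e\in E}\eta(x,e)$ for all $x$.
\item Pick $e\in E$ and set $y=\pi_{E'}(e)$, $x=\pi_E(y)$. Then $\HH(x|y)=\HH(E|E')$. Thus $\hull E$ meets $\hull E'$ if and only if $x=y$. We call $x,y$ \emph{gates} for $E,E'$.
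\item In an $r$--dimensional CAT(0) cube complex, each point of the hull of a set $A$ lies in the hull of at most $r+1$ points of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $k$, a halfspace containing $x$ contains $\pi_E(x)$ if and only if it meets $E$. This gives (1). It also gives (3): we have $\HH(x|y)=\HH(E|y)$, and a halfspace missing $e$ contains $y$ if and only if it contains $E'$. For (2), start from $y=\pi_E(y)$ and replace each $e_i$ by $x$. The expression moves by at most $\sum\eta(x,e_i)$ and becomes $x$.

For (4), let $x\in\hull A$ and $a\in A$. The minimal elements of $\HH(a|x)$ are pairwise transverse, so there are at most $r$ of them. Choose a point of $A$ in each. Every halfspace containing $x$ contains one of these points or $a$.
\end{proof}

\subsection{Right-angled groups.}

Let $\A$ be the right-angled Artin or Coxeter group on a finite graph $\G$ with $\#\G$ vertices. We identify $\A$ with the CAT(0) cube complex $\X$ spanned by its standard Cayley graph. Each halfspace has a \emph{label} in $\G$, and transverse halfspaces have distinct, adjacent labels. For $\Delta\cu\G$, the subgroup $\A_\Delta$ is convex in $\X$, and killing the other generators gives a $1$--Lipschitz retraction $\A\to\A_\Delta$. We write $\Delta^\perp=\bigcap_{v\in\Delta}\lk v$.

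\section{Fixed subgroups in cubulated groups.}\label{fix}

\begin{lem}\label{near}
Let $A$ be a set of vertices in an $r$--dimensional CAT(0) cube complex. If the median of any three points of $A$ is within $R$ of $A$, then the subalgebra generated by $A$ is within $r^2R$ of $A$.
\end{lem}
\begin{proof}
Let $x$ lie in this subalgebra, let $a\in A$ be closest to $x$, and suppose that $n=d(a,x)>0$. As $\HH(a|x)$ has at most $r$ minimal elements, one of them, $\hh$, is contained in at least $n/r$ elements of $\HH(a|x)$. Every halfspace $\kk\ni x$ meets $A\cap\hh$. Otherwise $A$ would lie in the union of the complements of $\hh$ and $\kk$, which is a subalgebra missing $x$. Hence $x\in\hull E$ for some $E\cu A\cap\hh$ with $\#E\leq r+1$. The point $y=\pi_E(a)$ lies in $\hh\cap I(a,x)$, so $d(x,y)\leq n-n/r$. Each step of \eqref{iter} increases the distance to $A$ by at most $R$, so $d(y,A)\leq rR$. Therefore $n\leq n-n/r+rR$.
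\end{proof}

\begin{lem}\label{locfin}
Let $H$ act properly on a locally finite CAT(0) cube complex $\ZZ$, with finitely many orbits on an invariant median subalgebra $M\neq\emptyset$. Then $H$ is finitely generated and cocompactly cubulated, and its orbit maps to $\ZZ$ are quasi-isometric embeddings. Moreover, any two points of $M$ are joined by a geodesic of $\ZZ$ that stays uniformly close to $M$.
\end{lem}
\begin{proof}
View $M$ as a CAT(0) cube complex in its own right, with metric $d_M$. Let $y,y'$ be distinct neighbours of $x$ in $M$. Then $m(x,y,y')$ lies in $\{x,y\}\cap\{x,y'\}$, so it equals $x$. Thus geodesics of $\ZZ$ from $x$ to $y$ and to $y'$ begin with different edges. It follows that $M$ is locally finite, and so $H$ acts properly and cocompactly on it. In particular, there is $L$ such that neighbours in $M$ are at distance at most $L$ in $\ZZ$.

Given $x,y\in M$, join them by a geodesic of $\ZZ$ containing as many points of $M$ as possible. Consecutive points of $M$ on it are neighbours in $M$. So the geodesic stays within $L$ of $M$, and $d_M\leq d\leq Ld_M$. The Milnor--Schwarz lemma for $H\acts M$ completes the proof.
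\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Set $H=\Fix\varphi$. The fibres of $g\mapsto g^{-1}\varphi(g)$ are the cosets $Hg$. Hence:
\begin{equation}\label{displ}
\text{a subset of $G$ on which $g^{-1}\varphi(g)$ is bounded lies in a bounded neighbourhood of $H$.}
\end{equation}
As $\varphi$ is CMP, this applies to $\mu(H\times H\times H)$. So the orbit $Ho$ satisfies the hypothesis of Lemma~\ref{near}. The subalgebra that it generates is $H$--invariant and at bounded distance from $Ho$, so it consists of finitely many orbits. Now apply Lemma~\ref{locfin}.
\end{proof}

\section{Fixed subgroups in right-angled groups.}\label{ra}

Let $\A$ be a right-angled Artin or Coxeter group. Besides graph automorphisms, we consider the following automorphisms, each fixing the generators not mentioned:
\begin{itemize}
\item \emph{inversions} $v\mapsto v^{-1}$, in the Artin case;
\item \emph{folds} $v\mapsto vw$ with $v\neq w$ and $\lk v\cu\lk w$, in the Artin case;
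\item \emph{twists} $v\mapsto vw$ with $v\neq w$ and $\St v\cu\St w$, in the Coxeter case;
\item \emph{partial conjugations} $v\mapsto w^{-1}vw$, for all $v$ in one component of $\G\setminus\St w$.
\end{itemize}
Let $U$ be the group that all of these generate. In the Artin case, $U$ is by definition the untwisted group. Its subgroup $U_0$ has finite index because it is normalised by the graph automorphisms. In the Coxeter case, $U=\aut\A$ \cite{CG} and the partial conjugations generate a finite-index subgroup \cite{Tits,Muh}.

The next result is part of \cite[Proposition~A]{Fio24}. We prove it by bounded cancellation.

\begin{prop}\label{cmp}
Every element of $U$ is CMP.
\end{prop}
\begin{proof}
Graph automorphisms and inversions preserve $m$. For any other generator $\varphi$, both $\varphi$ and $\varphi^{-1}$ fix $w$ and send each vertex $v\neq w$ to some $w^avw^b$ with $|a|,|b|\leq1$. Let $|g|_v$ count the letters $v^{\pm1}$ in a reduced word for $g$. For $v\neq w$, neither $\varphi$ nor $\varphi^{-1}$ increases $|\cdot|_v$, so both preserve it. If $1\in I(x,z)$, the element $c=m(\varphi(x),1,\varphi(z))$ therefore satisfies
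\[2|c|_v=|\varphi(x)|_v+|\varphi(z)|_v-|\varphi(x^{-1}z)|_v=0\qquad(v\neq w).\]
So $c$ is a power of $w$. We claim that $|c|\leq1$, which is clear in the Coxeter case.

In the Artin case, let $w^{\kappa(g)}$ be the longest power of $w$ that is a prefix of $g$. In a reduced word for $g$, the integer $\kappa(g)$ is the exponent sum of $w$ before the first letter outside $\St w$. Apply $\varphi$, which fixes $\St w$, to this word and reduce. Only letters $w^{\pm1}$ cancel, and never across a letter outside $\St w$. Hence $|\kappa(\varphi(g))-\kappa(g)|\leq1$. If $|c|\geq2$, then $x$ and $z$ would have a common prefix $w^{\pm1}$, contradicting $1\in I(x,z)$.

By translation, $y\in I(x,z)$ implies that $\varphi(y)$ is within $1$ of $I(\varphi(x),\varphi(z))$. Now take $y=m(x_1,x_2,x_3)$. A hyperplane separating $\varphi(y)$ from $m(\varphi(x_1),\varphi(x_2),\varphi(x_3))$ separates it from one of the intervals $I(\varphi(x_i),\varphi(x_j))$. So there are at most three such hyperplanes.
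\end{proof}

Fix $\varphi\in U_0$, and let $C$ bound the distance from $\varphi(m(x,y,z))$ to $m(\varphi(x),\varphi(y),\varphi(z))$. Set $D(x)=d(x,\varphi(x))$. This is a Lipschitz function that vanishes on $\Fix\varphi$.

\begin{lem}\label{rect}
Suppose that each vertex of $\Delta$ is adjacent to each vertex of $\Delta'$. If $a^{-1}x\in\A_\Delta$ and $x^{-1}b\in\A_{\Delta'}$, then $D(x)\leq4D(a)+4D(b)+3C$.
\end{lem}
\begin{proof}
The normal closure of any set of the form $\Lambda^\perp$ is $U_0$--invariant. Indeed, inversions and partial conjugations send each generator to a conjugate of itself or of its inverse. For a fold $v\mapsto vw$, note that $v\in\Lambda^\perp$ implies $w\in\Lambda^\perp$.

Enlarging $\Delta$ and $\Delta'$, we can assume that $\Delta'=\Delta^\perp$ and $\Delta=(\Delta')^\perp$. Let $\rho,\rho'$ be the retractions onto $\A_\Delta,\A_{\Delta'}$. Then $\rho$ kills both $x^{-1}b$ and its image under $\varphi$. So the element $e=x^{-1}\varphi(x)$ satisfies $\rho(e)=\rho(b^{-1}\varphi(b))$, whence $|\rho(e)|\leq D(b)$. Likewise $|\rho'(e)|\leq D(a)$.

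Since $x\in I(a,b)$, the point $\varphi(x)$ is within $\epsilon=C+D(a)+D(b)$ of $m(a,b,\varphi(x))$. This median lies in the convex set $x(\A_\Delta\times\A_{\Delta'})$. Thus $e$ is within $\epsilon$ of some $e'\in\A_\Delta\times\A_{\Delta'}$, and
\[|e|\leq\epsilon+|\rho(e')|+|\rho'(e')|\leq3\epsilon+D(a)+D(b).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $a,b\in H=\Fix\varphi$ and $x\in I(a,b)$. By \eqref{displ}, quasi-convexity will follow from a uniform bound on $D(x)$. Lemma~\ref{locfin} and the proof of Theorem~\ref{A} give a geodesic $a=\gamma_0,\dots,\gamma_n=b$ along which $D$ is at most a constant $K$ independent of $a,b$. Set $z_i=m(x,\gamma_i,b)$, so that $z_0=x$, $z_n=b$ and $d(z_i,z_{i+1})\leq1$.

The sets $\HH(x|z_i)=\HH(a,x|\gamma_i,b)$ increase with $i$. Let $\Delta_i$ be their sets of labels. Every element of $\HH(\gamma_i|z_i)=\HH(a,\gamma_i|x,b)$ is transverse to every element of $\HH(x|z_i)$, as the points $a,b,x,\gamma_i$ show. Hence, for $i\leq j$,
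\[\gamma_i^{-1}z_i\in\A_{\Delta_i^\perp}\qquad\text{and}\qquad z_i^{-1}z_j\in\A_{\Delta_j}.\]
Whenever $\Delta_i=\Delta_j$, Lemma~\ref{rect} gives $D(z_i)\leq4K+4D(z_j)+3C$. The indices split into at most $\#\G+1$ intervals on which $\Delta_i$ is constant. Working backwards from $D(z_n)=0$, and using that $D$ is Lipschitz to pass between intervals, we obtain a uniform bound on $D(z_0)$.

So $H$ is $R$--quasi-convex for some $R$. By Lemma~\ref{proj}(4) and \eqref{iter}, each point of $\hull H$ is within $R\dim\X$ of $H$. Thus $H$ acts cocompactly on $\hull H$. Subgroups acting cocompactly on a convex subcomplex of $\X$ are separable and special \cite{Hag,HW}.
\end{proof}

\section{Hulls of orbits in special groups.}\label{hulls}

From now on, $\A$ is a right-angled Artin group. The fundamental group $G$ of a compact special cube complex embeds in such a group, and the universal cover becomes a $G$--invariant convex subcomplex of $\X$ \cite{HW}. Among the nonempty $G$--invariant convex subcomplexes of this cover, let $Y$ be one with the least number $q$ of orbits of vertices. It induces the same coarse median on $G$.

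\subsection{The main lemma.}

If the halfspace $\hh$ is dual to the edge $\{a,av\}$ with $v\in\G$, set $\theta(\hh)=ava^{-1}$. This does not depend on the edge, and $\theta(g\hh)=g\theta(\hh)g^{-1}$. Transverse halfspaces give commuting elements, since they cross in a square. For a set of halfspaces $\U$, let $P(\U)\leq\A$ be generated by $\theta(\U)$. We need two facts.
\begin{enumerate}
\item[(a)] If $\Delta$ is the set of labels of $\HH(x|y)$, then $P(\HH(x|y))=x\A_\Delta x^{-1}$. Indeed, along a geodesic $x=x_0,\dots,x_n=y$ the generators are the elements $(x_ix_{i-1}^{-1})^{\pm1}$. They generate the same group as the elements $x_ix^{-1}=x(x^{-1}x_i)x^{-1}$.
\item[(b)] If $g\A_\Delta g^{-1}\cu\A_\Delta$, then $g\in\A_\Delta\times\A_{\Delta^\perp}$ \cite[Lemma~3.9 and Proposition~3.13]{AM}.
\end{enumerate}

For a finite set $F\cu G$, let $B_j$ be the set of products of at most $j$ elements of $F^{\pm1}$, including $1$. Set $B(F)=B_{\#\G+2}$.

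\begin{lem}\label{key}
Let $F\cu G$ and $E,E'\cu Y$ be finite, with $E,E'$ nonempty. Suppose that the set $\U=\HH(B(F)E\,|\,B(F)E')$ is nonempty. Then at least one of the following holds:
\begin{enumerate}
\item $P(\HH(E|E'))$ contains a nontrivial element of the centraliser $Z_G(F)$;
\item $\#\U<q$ and $F$ fixes every element of $\U$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\U_j=\HH(B_jE|B_jE')$. These sets decrease with $j$, and $f\U_{j+1}\cu\U_j$ for all $f\in F$. By Lemma~\ref{proj}(3), each has the form $\HH(x|y)$ with $x,y\in Y$. Their sets of labels also decrease, and they are nonempty up to $j=\#\G+2$. So there is $2\leq j\leq\#\G+1$ such that $\U_j$ and $\U_{j+1}$ have the same set of labels $\Delta$. Translating $Y$ and conjugating $G$, we can assume that $\U_j=\HH(1|y)$ with $1,y\in Y$.

By (a), $P(\U_j)=\A_\Delta$ and its subgroup $P(\U_{j+1})$ is a conjugate of $\A_\Delta$. By (b), the two are equal. For $f\in F$, we get $f\A_\Delta f^{-1}=P(f\U_{j+1})\cu\A_\Delta$. Using (b) again, we can write $f=f_1f_2$ with $f_1\in\A_\Delta$ and $f_2\in\A_{\Delta^\perp}$.

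\smallskip
{\bf Claim:} \emph{the elements $f_1$, for $f\in F$, commute with each other.}

\smallskip\noindent
\emph{Proof of Claim.}
The halfspaces in $\U_0$ with a given label form a chain, which we number consecutively. Those in $\U_1$ form an interval of this chain, and so do those in $f\U_1$. As $f$ preserves labels and inclusions, it acts on the first interval by adding a constant to the index. Additions commute, so $ff'\hh=f'f\hh$ for all $f,f'\in F$ and $\hh\in\U_2$. Hence $(f'f)^{-1}ff'$ fixes each element of $\U_j$, and therefore centralises $P(\U_j)=\A_\Delta$. Its component in $\A_\Delta$ is then a central commutator. This is trivial, because the centre of a right-angled Artin group embeds in its abelianisation.
\hfill$\blacksquare$

\smallskip
Suppose first that $f_1\neq1$ for some $f\in F$. By the Claim, $f_1$ commutes with $F$. For all $i$, we have $f_1^i\in I(1,f^i)\cu Y$. Two of these vertices lie in the same $G$--orbit, so a nontrivial power of $f_1$ lies in $G$. As $\A_\Delta\leq P(\U_0)$, conclusion (1) holds.

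Otherwise $F\cu\A_{\Delta^\perp}$. Then $F$ centralises $\A_\Delta$ and fixes every element of $\U_j\supseteq\U$. If $\#\U\geq q$, a geodesic from $1$ to $y$ contains distinct vertices $a,a'\in\A_\Delta$ in the same $G$--orbit. The element $a'a^{-1}$ again gives (1).
\end{proof}

Given a map $c$ from $\{\pm\}^k$ to a median algebra, let $c_i^\pm$ be the image of the face whose $i$--th coordinate is $\pm$. The map need not respect medians.

\begin{cor}\label{laws}
Let $F\cu G$ be finite.
\begin{enumerate}
\item If $F$ generates $G$ and $G$ has trivial centre, there is $p\in Y$ with $p\in\hull(B(F)x)$ for all $x\in Y$.
\item If $Z_G(F)$ does not contain $\Z^k$, then for each $c\colon\{\pm\}^k\to Y$ there is $i$ such that gates for $B(F)c_i^-$ and $B(F)c_i^+$ are at distance less than $q$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Suppose that $\hull(B(F)x)$ and $\hull(B(F)y)$ are disjoint. By Lemma~\ref{key}, $G$ fixes a halfspace $\hh\in\HH(x|y)$. Then $Y\cap\hh$ contradicts the minimality of $q$. So these hulls intersect pairwise. They are finite, so Helly's lemma gives a point in all of them.

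(2) Otherwise, Lemma~\ref{key} gives a nontrivial element $h_i\in Z_G(F)\cap P_i$ for each $i$, where $P_i=P(\HH(c_i^-|c_i^+))$. For $i\neq j$, the sets $\HH(c_i^-|c_i^+)$ and $\HH(c_j^-|c_j^+)$ are transverse. So the $P_i$ commute, and they are conjugates of groups $\A_{\Delta_i}$ with the $\Delta_i$ disjoint. The retraction onto $\A_{\Delta_i}$ is injective on $P_i$ and kills the other $P_j$. Hence the $h_i$ generate a copy of $\Z^k$.
\end{proof}

\begin{rmk}
In part (1), Lemma~\ref{proj}(2) and (4) give $d(x,p)\leq(\dim Y+1)(\#\G+2)\max_{f\in F}d(x,fx)$ for all $x\in Y$. The constant does not depend on $F$. This recovers \cite[Theorem~I]{Fio24}: centreless special groups are uniformly non-elementary.
\end{rmk}

\subsection{Almost fixed points.}

For an isometry $g$ of a median space, let $\ell(g)=\inf_kd(x,g^kx)/k$ be its stable translation length, and set $\sigma_g(x)=m(g^{-1}x,x,gx)$. For a finite list $T=(t_1,\dots,t_n)$, set $\sigma_T=\sigma_{t_n}\circ\dots\circ\sigma_{t_1}$. The following is a quantitative form of Serre's lemma \cite{Serre}. Medians are used to find fixed points in a similar way in \cite[Section~5.2]{Gen}.

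\begin{lem}\label{serre}
Let $T$ be a finite list in $\A$, let $x\in\X$ and set $z=\sigma_T(x)$. For each $s\in T$,
\[d(z,sz)\leq\ell(s)+\sum_{t\in T}\ell(st).\]
\end{lem}
\begin{proof}
Let $\T_v$ be the tree dual to the hyperplanes labelled $v$. The map $\X\to\T_v$ is equivariant and respects medians, and $d$ is the sum of the resulting pseudo-metrics. So it suffices to prove the inequality in $\T_v$.

Let $C_g\cu\T_v$ be the axis or the fixed subtree of $g$. There are no inversions. Edge stabilisers are conjugates of $\A_{\lk v}$, and so they contain $g$ whenever they contain $g^2$. It follows that $\sigma_g$ is the nearest-point projection to $C_g$. Thus $\sigma_t$ is $1$--Lipschitz and maps $C_s$ within $d(C_s,C_t)$ of $C_s$. Hence $d(z,C_s)\leq\sum_td(C_s,C_t)$. We conclude using the standard formulas $d(z,sz)=\ell(s)+2d(z,C_s)$ and $2d(C_s,C_t)\leq\ell(st)$ \cite[Section~1]{CM}.
\end{proof}

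\section{Construction of the homothety.}\label{hom}

Let $G$ and $\phi$ be as in Theorem~\ref{C}. Fix a representative $\varphi$ of $\phi$, a finite generating set $S$, and a non-principal ultrafilter $\omega$. Set $B=B(S)$ and $\beta=\sum_{g\in B}|\varphi^{-1}(g)|_S$.

We will construct two isometric actions of $G$ on pointed median spaces $(N,d,p)$. Both will satisfy the following conditions.
\begin{enumerate}
\item[(P1)] We have $p\in\hull(Bx)$ for all $x\in N$, and $\sum_{g\in B}d(p,gp)=1$.
\item[(P2)] If $F\cu G$ is finite and $Z_G(F)$ does not contain $\Z^k$, then for each $c\colon\{\pm\}^k\to N$ there is $i$ such that $\hull(B(F)c_i^-)$ meets $\hull(B(F)c_i^+)$.
\item[(P3)] For each finite list $T$ in $G$ and all $s\in T$, $x\in N$, $k\geq1$, the point $z=\sigma_T(x)$ satisfies
\[k\cdot d(z,sz)\leq d(x,s^kx)+\sum_{t\in T}d(x,(st)^kx).\]
\end{enumerate}
By Lemma~\ref{proj}(1) and (3), the conditions on hulls are equalities between iterated medians. They can therefore be checked coordinatewise in an ultralimit.

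\subsection{The Bestvina--Paulin limit.}

Choose representatives $y_1,\dots,y_q$ of the orbits in $Y$ and set $\wt\varphi(gy_i)=\varphi(g)y_i$. This is a bijection of $Y$, and it is $L$--bi-Lipschitz for some $L$. It satisfies $\wt\varphi g=\varphi(g)\wt\varphi$, and it preserves medians up to bounded error since $\varphi$ is CMP.

Corollary~\ref{laws}(1), applied to $\varphi^n(S)$, gives $p_n\in Y$ with $p_n\in\hull(\varphi^n(B)x)$ for all $x\in Y$. Set $\tau_n=\sum_{g\in B}d(p_n,\varphi^n(g)p_n)$. Then $\tau_n\to\infty$. Otherwise, by properness and cocompactness, two powers of $\varphi$ would agree on $S$ up to conjugation.

Let $(M,\delta,p)=\lim_\omega(Y,d/\tau_n,p_n)$. This is a geodesic median space, on which $G$ acts isometrically by $g(x_n)=(\varphi^n(g)x_n)$. Condition (P1) holds by construction. Condition (P2) follows from Corollary~\ref{laws}(2) for the sets $\varphi^n(F)$, since $q/\tau_n\to0$ and the index $i$ is the same for $\omega$--almost all $n$. Condition (P3) follows from Lemma~\ref{serre}.

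Taking $x=\wt\varphi p_n$ in the defining property of $p_n$, Lemma~\ref{proj}(2) yields
\begin{equation}\label{base}
d(p_n,\wt\varphi p_n)\leq\sum_{g\in B}d(\wt\varphi p_n,\varphi^n(g)\wt\varphi p_n)\leq L\sum_{g\in B}d\big(p_n,\varphi^n(\varphi^{-1}(g))p_n\big)\leq L\beta\tau_n.
\end{equation}
So $\Phi(x_n)=(\wt\varphi x_n)$ is a well-defined $L$--bi-Lipschitz bijection of $M$. It preserves medians exactly, and $\Phi g=\varphi(g)\Phi$.

\subsection{Averaging the metric.}

For $j\geq0$, set
\[\delta_j(x,y)=\delta(\Phi^jx,\Phi^jy),\qquad t_j=\sum_{g\in B}\delta_j(p,gp),\qquad \nu(x)=\sup_{j\geq0}\frac{\delta_j(p,x)}{t_j}.\]
Each $\delta_j$ is a $G$--invariant compatible metric, for which $\Phi$ is $L$--bi-Lipschitz. It satisfies (P3), because $\Phi^j\sigma_T=\sigma_{\varphi^j(T)}\Phi^j$. We have $t_0=1$ and $L^{-j}\leq t_j\leq L^j$.

By (P1), the computation \eqref{base} can be repeated in $(M,\delta_j)$, giving $\delta_j(p,\Phi p)\leq L\beta t_j$. Hence
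\[\nu(\Phi^{\pm1}x)\leq L\nu(x)+L^2\beta,\qquad\nu(gx)\leq\nu(x)+|g|_S,\qquad\nu(z)\leq\nu(x)+\nu(y)\ \text{ for }z\in I(x,y).\]
So the sequences $(x_n)$ in $M$ with $\sup_n\nu(x_n)<\infty$ form a median algebra $\widehat M$, on which $G$ and $\Phi$ act coordinatewise.

Set $\lambda=\limsup_jt_j^{1/j}\in[L^{-1},L]$. For each $n\geq1$, choose $j_n\geq n^2$ with $\lambda^{-j_n}t_{j_n}\geq e^{-j_n/2n}$. Define
\[w_{n,j}=c_n\lambda^{-j}e^{-|j-j_n|/n},\qquad\eta_n=\sum_{j\geq0}w_{n,j}\delta_j,\]
where $c_n>0$ is chosen so that $\sum_jw_{n,j}t_j=1$. This series converges by the definition of $\lambda$. The weights have two properties:
\begin{equation}\label{weights}
\lambda e^{-1/n}\leq\frac{w_{n,j-1}}{w_{n,j}}\leq\lambda e^{1/n},\qquad w_{n,0}\leq\frac{w_{n,0}}{w_{n,j_n}t_{j_n}}\leq e^{-j_n/2n}\leq e^{-n/2}.
\end{equation}
Since $\eta_n(x,y)\leq\nu(x)+\nu(y)$, the formula $\eta((x_n),(y_n))=\lim_\omega\eta_n(x_n,y_n)$ defines a $G$--invariant compatible pseudo-metric on $\widehat M$. Let $(N,\eta)$ be the quotient median space, based at the constant sequence $p$.

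\begin{prop}\label{avg}
The space $N$ is geodesic, the action $G\acts N$ satisfies {\rm(P1)--(P3)}, and $\Phi$ induces a homothety of $N$ with factor $\lambda$.
\end{prop}
\begin{proof}
The conditions on hulls hold in each coordinate, with the index $i$ in (P2) constant for $\omega$--almost all $n$. The normalisation in (P1) is our choice of $c_n$. Condition (P3) is linear in the metric, so it passes from the $\delta_j$ to $\eta_n$ and then to $\eta$.

We have $\eta_n(\Phi x,\Phi y)=\sum_{j\geq1}w_{n,j-1}\delta_j(x,y)$. By \eqref{weights}, this lies between the two numbers
\[\lambda e^{\pm1/n}\big(\eta_n(x,y)-w_{n,0}\delta(x,y)\big).\]
For sequences in $\widehat M$, the distances $\delta(x_n,y_n)\leq\nu(x_n)+\nu(y_n)$ are bounded, while $w_{n,0}\to0$. So $\Phi$ multiplies $\eta$ by $\lambda$.

Finally, let $\gamma$ be a $\delta$--geodesic between points $x,y$ where $\nu$ is finite. It satisfies $\gamma(t)\in I(\gamma(s),\gamma(u))$ for $s\leq t\leq u$. It is continuous for each $\delta_j$, with diameter $\delta_j(x,y)$, so it is continuous for $\eta_n$ by dominated convergence. By compatibility, it is an $\eta_n$--geodesic up to reparametrisation. Along it, $\nu\leq\nu(x)+\nu(y)$. Limits of such geodesics join any two points of $N$.
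\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem~\ref{C}]
Set $X=\hull(Gp)\cu N$. Being convex in $N$, this is a geodesic median space. By (P1), every nonempty $G$--invariant convex subset of $N$ contains $p$, and hence contains $X$. So $G\acts X$ is minimal. Applying this to $\Phi^{\pm1}X$ gives $\Phi X=X$. Thus $G\rtimes_\varphi\Z$ acts on $X$ by homotheties.

\smallskip
\emph{Moderation and rank.} Let $c\colon\{\pm\}^k\to X$ parametrise a $k$--cube, with pointwise stabiliser $H$. Since $\A$ is linear \cite{HsW}, there is a finite set $F\cu H$ with $Z_G(F)=Z_G(H)$: take one spanning the same space of matrices as $H$. Then $B(F)c_i^\pm=c_i^\pm$ are opposite faces of the cube. Their gates can be computed within the cube, so they are distinct, and the hulls of the faces are disjoint. By (P2), $Z_G(H)$ contains $\Z^k$. So the action is moderate. Moreover $k\leq\dim Y$, since $\Z^k$ acts freely on the contractible complex $Y$. This proves (1).

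\smallskip
\emph{Unbounded orbits.} Write $\ell_X$ for stable translation length in $X$, and suppose that it vanishes on $G$. Dividing (P3) by $k$ and letting $k\to\infty$, we see that $G$ fixes $z=\sigma_S(p)$. By (P1), $p\in\hull(Bz)=\{z\}$ and $p$ is not fixed, a contradiction. So $\ell_X(g_0)>0$ for some $g_0\in G$. This completes the proof of (2).

\smallskip
\emph{Fixed subgroups.} By Theorem~\ref{A}, $\Fix\psi$ is generated by a finite list $T$. For $h\in\Fix\psi$, the element $\varphi^n(h)$ is conjugate to $h$, so its translation length in $\X$ does not depend on $n$. By Lemma~\ref{serre}, the elements of $\varphi^n(T)$ move $\sigma_{\varphi^n(T)}(p_n)$ by a bounded amount. Hence $T$ fixes $\sigma_T(p)$ in $M$, and so also in $N$. This point lies in $X$, which proves (3).

\smallskip
\emph{Growth.} For all $n\in\Z$, we have $\lambda^n\ell_X(g_0)=\ell_X(\varphi^n(g_0))\leq\|\varphi^n(g_0)\|_S$, because each element of $S$ moves $p$ by at most $1$. If $\phi$ and $\phi^{-1}$ grow sub-exponentially, this forces $\lambda=1$, proving (4).
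\end{proof}

\end{document}
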